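\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\BJ}{\mathsf{BJ}}
\newcommand{\Inn}{\mathsf{Inn}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Girela-Sarri\'on--Tolsa theorem]{The Riesz transform and Lipschitz graphs: a short proof of the Girela-Sarri\'on--Tolsa theorem}
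\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a measure in $\R^{n+1}$ with growth of order $n$ and $L^2$ bounded Riesz transform, and let $B$ be a ball with $\mu(B)\approx r(B)^n$. Girela-Sarri\'on and Tolsa proved that if $\mu|_B$ lies close to a hyperplane and $\RR\mu$ has small mean oscillation on $B$, then a uniformly rectifiable set carries a fixed proportion of $\mu|_B$. We give a short, self-contained proof, in which this set is a Lipschitz graph. The proof consists of a decay estimate for $\beta$-numbers and one stopping time. It does not use the Nazarov--Tolsa--Volberg theorem, non-homogeneous Calder\'on--Zygmund theory, or a variational argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{GT}, Girela-Sarri\'on and Tolsa found a condition on the Riesz transform which forces a measure, with no lower density bounds at small scales, to charge a uniformly rectifiable set. Their result is a basic ingredient in the solution of the two-phase problem for harmonic measure \cite{AMT,AMTV}. The purpose of this paper is to prove it by a short argument based on classical real analysis.

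We begin with the definitions. A Radon measure $\mu$ in $\R^{n+1}$ has \emph{growth of order $n$} with constant $C_0$ if $\mu(B)\le C_0\,r(B)^n$ for all balls $B$, where $r(B)$ is the radius. Let $K(x)=x/|x|^{n+1}$. The truncated Riesz transform of a measure $\nu$ and its principal value are
$$\RR_t\nu(x)=\int_{|x-y|>t}K(x-y)\,d\nu(y),\qquad \RR\nu(x)=\lim_{t\to0}\RR_t\nu(x).$$
The operator $\RR_\mu$ is called bounded in $L^2(\mu)$ when the maps $f\mapsto\RR_t(f\mu)$ are bounded there uniformly in $t$. We write $m_{\mu,A}(f)$ for the $\mu$-mean of $f$ on $A$. For a ball $B$ and an $n$-plane $L$, put
$$P_\mu(B)=\sum_{j\ge0}2^{-j}\,\frac{\mu(2^jB)}{r(2^jB)^n},\qquad
\beta^L_{\mu,1}(B)=\frac1{r(B)^{n+1}}\int_B\dist(x,L)\,d\mu(x).$$

\begin{theorem}\label{teo}
For every $n\ge1$ and $C_0>0$ there are $\delta,\ve,\tau>0$ with the following property. Suppose that a Radon measure $\mu$ and a ball $B$ in $\R^{n+1}$ satisfy:
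\begin{itemize}
\item[(a)] $C_0^{-1}r(B)^n\le\mu(B)\le C_0\,r(B)^n$;
\item[(b)] $P_\mu(B)\le C_0$, and $\mu(B(x,r))\le C_0\,r^n$ whenever $x\in B$ and $0<r\le r(B)$;
\item[(c)] $\beta^L_{\mu,1}(B)\le\delta$ for an $n$-plane $L$ containing the center of $B$;
\item[(d)] $\RR_{\mu|_B}$ is bounded in $L^2(\mu|_B)$, and $\RR(\chi_{2B}\mu)\in L^2(\mu|_B)$;
\item[(e)] $\int_B|\RR\mu-m_{\mu,B}(\RR\mu)|^2\,d\mu\le\ve\,\mu(B)$.
\end{itemize}
Then
$$\mu(B\cap\Gamma)\ge\tau\,\mu(B),$$
where $\Gamma$ is the graph over $L$ of some $4$-Lipschitz function. In particular, $\Gamma$ is uniformly $n$-rectifiable, with constants depending only on $n$.
\end{theorem}

This contains \cite[Theorem 1.1]{GT}. There $\Gamma$ is only asserted to be uniformly rectifiable, and the constants also depend on the operator norm in (d). Condition (e) has the same meaning as in \cite{GT}, recalled in Section \ref{secriesz}.

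Let us compare our argument with the earlier ones. The proof in \cite{GT} uses the David--Mattila lattice to build a smooth periodic approximation of $\mu$. A variational argument and a maximum principle, in the manner of \cite{ENV}, then show that $\mu$ has a big piece with lower density bounds. That piece is extended to an Ahlfors--David (AD) regular measure with bounded Riesz transform, and the solution of the codimension one David--Semmes problem by Nazarov, Tolsa and Volberg \cite{NTV} is applied. More recently, Tolsa \cite{To2} proved a version of the theorem with a weaker assumption in place of (c), using harmonic measure and his work with D\k{a}browski \cite{DaT}. He also gave a weaker variant which avoids \cite{DaT}. We do not consider those extensions. Here we construct the graph directly from $\mu$, and none of these tools is needed.

The main step is a decay estimate for $\beta$-numbers, proved by a blow-up of the kind used for minimal surfaces \cite{Al}. One divides the height over a plane by the $\beta$-number, bounds a fractional energy of the quotient, and identifies its limit by a Liouville theorem. For the Riesz transform this scheme appears in the OpenAI preprint \cite{OA} on the David--Semmes problem in higher codimension, which is the earlier work closest in method to ours. In \cite{OA} the measure is AD regular, the Riesz transform is measured against test functions of bounded Lipschitz norm, and the outcome is a packing condition for non-flat cubes. To do without lower regularity we add two things. First, we normalize the test functions by their energy. This gives a linear decay estimate whose error is square summable over all scales. Second, we use a tree of cubes in which the scales where the estimate is unavailable are easy to count.

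Several other ideas are borrowed. Coordinate functions were used to test the Riesz transform by Jaye and Nazarov \cite{JN}. The constancy of the limit density and the almost orthogonality in Lemma \ref{lembessel} are modelled on the flattening lemma and the Riesz systems of \cite{NTV}. The stopping conditions are of the type used by David and Semmes \cite{DS}, L\'eger \cite{Le} and Tolsa \cite{To1}. Lemma \ref{lembs} is an estimate of Dorronsoro type \cite{Do}, obtained by successive corrections as in \cite{DTo}. We prove all of these in the form we need.

\section{Preliminaries}

\subsection{Notation}

The constants in $C$, $\lesssim$ and $\approx$ may depend on $n$ and $C_0$. Further dependence is shown by subscripts or announced in the text.

Let $\pi(x)=(x_1,\dots,x_n)$ for $x\in\R^{n+1}$. A function $a$ on $\R^n$ is also regarded as a function on $\R^{n+1}$, by $a(x)=a(\pi x)$. For affine $a:\R^n\to\R$, the height over its graph is
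$$h_a(x)=x_{n+1}-a(x).$$
Cubes are half-open, with sides parallel to the axes. A cube $Q$ has center $z_Q$ and side length $\ell(Q)$, and $MQ$ is its concentric dilate by $M$. The \emph{base} of a cube $Q\subset\R^{n+1}$ is $\pi Q$. We set $Q_0=[-\frac12,\frac12)^{n+1}$.

If $\mu$ has growth of order $n$, then summing over dyadic annuli gives
\begin{equation}\label{eqgrowth}
\int_{|x-y|<r}\frac{d\mu(y)}{|x-y|^{n-1}}\lesssim r,\qquad
\int_{|x-y|\ge r}\frac{d\mu(y)}{|x-y|^{n+1}}\lesssim\frac1r.
\end{equation}
To \emph{rescale} $\mu$ means to replace it by $E\mapsto r^{-n}\mu(z+rE)$. This preserves the growth constant.

\subsection{Riesz transforms and energy}\label{secriesz}

Let $\nu$ be a compactly supported measure with growth of order $n$, and let $q(x)=|x|^{-n-1}$. For Lipschitz functions $u,g$ define
\begin{align*}
\langle\RR\nu,g\rangle&=\frac12\iint K(x-y)\,(g(x)-g(y))\,d\nu(x)\,d\nu(y),\\
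\EE(u,g)&=\frac12\iint(u(x)-u(y))\,(g(x)-g(y))\,q(x-y)\,d\nu(x)\,d\nu(y),
\end{align*}
and $\EE(g)=\EE(g,g)$. The integrals converge absolutely by \eqref{eqgrowth}. Since $K(x)=x\,q(x)$,
\begin{equation}\label{eqaffine}
\EE(u,g)=\nabla u\cdot\langle\RR\nu,g\rangle\qquad\text{if $u$ is affine on $\R^{n+1}$.}
\end{equation}
A \emph{test function} for $\nu$ is a compactly supported Lipschitz function $g$ with $\int g\,d\nu=0$.

As $K$ is odd, $\int g\,\RR_t\nu\,d\nu\to\langle\RR\nu,g\rangle$ as $t\to0$. If the functions $\RR_t\nu$ are bounded in $L^2(\nu)$ and converge $\nu$-a.e., then they converge weakly to the same limit, and so
\begin{equation}\label{eqweak}
\langle\RR\nu,g\rangle=\int g\,\RR\nu\,d\nu.
\end{equation}

In Theorem \ref{teo}(e), the expression $\RR\mu(x)-m_{\mu,B}(\RR\mu)$ stands for the $\mu$-mean over $y\in B$ of
\begin{equation}\label{eqbmo}
\RR(\chi_{2B}\mu)(x)-\RR(\chi_{2B}\mu)(y)+\int_{(2B)^c}\bigl(K(x-z)-K(y-z)\bigr)\,d\mu(z).
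\end{equation}
The existence of the principal values $\mu$-a.e.\ in $B$ is thus part of the meaning of the hypotheses.

\subsection{Scheme of the proof of Theorem \ref{teo}}

In Section \ref{secmain} we pass to a small cube inside $B$ and reduce the theorem to a Main Lemma. In Section \ref{seckey} we attach to each cube $Q$ a best plane, a flatness coefficient $\beta(Q)$, and $2^n$ children centered on that plane. The Key Lemma says that, if $\mu$ has no holes near $Q$, then $\beta$ decreases from $Q$ to its children, up to an error $\gamma(Q)$ coming from the Riesz transform.

In Section \ref{secstop} we pass to children repeatedly, and stop when the density gets small, the slope gets big, or the sum of the $\beta^2$ gets big. The points that survive lie on a Lipschitz graph. The stopping cubes have disjoint bases, so those of low density carry little mass. The other two kinds are estimated in Sections \ref{secbs} and \ref{secbj}. The Key Lemma is proved in Section \ref{secproofkey}, and the constants are chosen in Section \ref{secend}.

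\section{The Main Lemma}\label{secmain}

\subsection{Statement of the Main Lemma}

\begin{mlemma}\label{main}
Given $n\ge1$ and $C_0,\lambda>0$, there is $\ve_0>0$ with the following property. Let $\mu$ be a compactly supported measure in $\R^{n+1}$ with growth of order $n$ and constant $C_0$, such that
\begin{itemize}
\item[(a)] $\int x_{n+1}^2\,d\mu\le\ve_0$;
\item[(b)] $|\langle\RR\mu,g\rangle|^2\le\ve_0\int g^2\,d\mu$ for every test function $g$ supported in $3Q_0$.
\end{itemize}
Then $\mu(Q_0\setminus\Gamma)\le\lambda$ for the graph $\Gamma$ of some $4$-Lipschitz function on $\R^n$.
\end{mlemma}

\subsection{Reduction of Theorem \ref{teo} to the Main Lemma}

We may assume that $B=B(0,1)$ and $L=\{x_{n+1}=0\}$. By (a) and (b) of the theorem, $\nu=\mu|_B$ has growth of order $n$ with constant $2^nC_0$.

Let $0<\kappa<1/4$ and $0<\ell<\kappa/\sqrt{n+1}$. Tile the slab $\{-\ell/2\le x_{n+1}<\ell/2\}$ by cubes of side $\ell$. By (c), the $\nu$-mass outside the slab is at most $2\delta/\ell$. The tiles that meet $B$ and are not contained in $B(0,1-2\kappa)$ have their bases in $\{1-3\kappa\le|p|\le1+\kappa\}$, so their total $\nu$-mass is at most $C\kappa$. Fix $\kappa=\kappa(n,C_0)$ with $C\kappa\le1/(4C_0)$, and suppose that $\delta\le\ell/(8C_0)$. Then the $O(\ell^{-n})$ tiles inside $B(0,1-2\kappa)$ have total mass at least $1/(2C_0)$. Hence one of them, $P$, satisfies
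$$\nu(P)\ge2\lambda\,\ell^n,\qquad 3P\subset B(0,1-\kappa),$$
where $\lambda=\lambda(n,C_0)>0$ does not depend on $\ell$.

Let $f=\RR\mu-m_{\mu,B}(\RR\mu)$. By \eqref{eqbmo}, $f=\RR\nu+\Phi$ holds $\nu$-a.e.\ in $B(0,1-\kappa)$, where
$$\Phi(x)=\text{const}+\int_{B^c}\bigl(K(x-z)-K(-z)\bigr)\,d\mu(z).$$
In this ball, $|\nabla\Phi|\lesssim\int_{B^c}|z|^{-n-1}d\mu(z)\lesssim P_\mu(B)\lesssim1$. By (d) we may use \eqref{eqweak}. Together with (e), it shows that every test function $g$ for $\nu$ supported in $3P$ satisfies
$$|\langle\RR\nu,g\rangle|^2=\Bigl|\int g\,\bigl(f-\Phi+\Phi(z_P)\bigr)\,d\nu\Bigr|^2\lesssim(\ve+\ell^{n+2})\int g^2\,d\nu.$$
Also, $\int x_{n+1}^2\,d\nu\le\delta$. So the rescaled measure $E\mapsto\ell^{-n}\nu(z_P+\ell E)$ satisfies the hypotheses of the Main Lemma, with $\ve_0=\ve_0(n,2^nC_0,\lambda)$, provided that
$$\delta\,\ell^{-n-2}\le\ve_0\qquad\text{and}\qquad C(\ve\,\ell^{-n}+\ell^2)\le\ve_0.$$
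To achieve this we choose first $\ell$, and then $\delta$ and $\ve$, all depending only on $n$ and $C_0$. Scaling back, we get a $4$-Lipschitz graph $\Gamma$ with $\nu(P\setminus\Gamma)\le\lambda\ell^n$. Therefore $\mu(B\cap\Gamma)\ge\lambda\ell^n\ge\lambda\ell^nC_0^{-1}\mu(B)$. \qed

\section{The coefficients $\beta$ and $\gamma$ and the Key Lemma}\label{seckey}

In this section $\mu$ is any compactly supported measure with growth of order $n$ and constant $C_0$. We use a variant of the $\beta$-numbers of Jones \cite{Jo} which includes a tail. For a cube $Q\subset\R^{n+1}$, let
$$w_Q(x)=\frac{\ell(Q)}{(\ell(Q)+|x-z_Q|)^{n+3}},\qquad\|u\|_Q^2=\int u^2\,w_Q\,d\mu,\qquad\beta(Q)=\min_a\|h_a\|_Q.$$
The minimum is over affine $a:\R^n\to\R$. This is a finite-dimensional least squares problem, and we fix a minimizer $a_Q$. The \emph{children} of $Q$ are the $2^n$ cubes which are centered on the graph of $a_Q$ and whose bases are obtained by halving the sides of $\pi Q$.

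We say that a cube $P$ is \emph{close} to $Q$ if $\frac12\le\ell(P)/\ell(Q)\le2$ and $|z_P-z_Q|\le100n\,\ell(Q)$. In this case $w_P\approx w_Q$, and so $\beta(P)\approx\beta(Q)$. For affine $b:\R^n\to\R$, put $[b]_Q=|\nabla b|+|b(z_Q)|/\ell(Q)$.

\begin{lemma}\label{lemplanes}
Let $\theta>0$, $\mu(Q)\ge\theta\,\ell(Q)^n$, and let $a$ be affine with $|\nabla a|\le1$. If $\|h_a\|_Q$ is small enough, depending on $n,C_0,\theta$, then $[a_P-a]_Q\lesssim_\theta\|h_a\|_Q$ for every cube $P$ close to $Q$.
\end{lemma}

\begin{proof}
We may rescale so that $Q=Q_0$. Since $\|h_{a_P}\|_Q\approx\beta(P)\lesssim\|h_a\|_Q$, we have $\|a_P-a\|_Q\lesssim\|h_a\|_Q$. So it suffices to show that $\|b\|_Q\gtrsim_\theta1$ for every affine $b$ with $[b]_Q=1$.

For $0<t<1/2$, consider the set $\{x\in Q:|b(x)|\le t,\ |h_a(x)|\le t\}$. If it is not empty, then $|\nabla b|\gtrsim1$, so its projection lies in a slab of width $Ct$ in $\R^n$. The set is therefore covered by $Ct^{1-n}$ balls of radius $t$, and its measure is at most $Ct$. Fix $t$ so that this is at most $\theta/4$. By Chebyshev's inequality, $\mu\{x\in Q:|h_a(x)|>t\}\le\theta/4$ if $\|h_a\|_Q$ is small. Thus $|b|>t$ on a subset of $Q$ of measure at least $\theta/2$.
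\end{proof}

For $M\ge1$, let $\gamma_M(Q)\ge0$ be the least constant such that
$$|\langle\RR\mu,g\rangle|^2\le\gamma_M(Q)^2\,\ell(Q)^{n+1}\,\EE(g)\qquad\text{for all test functions $g$ supported in $MQ$.}$$
It is finite by \eqref{eqaffine} and the Cauchy--Schwarz inequality. Both $\beta$ and $\gamma_M$ are invariant under rescaling. We also set
$$X_Q=\bigl\{z_Q+x:\ |x_{n+1}|\le4|\pi x|+2\ell(Q)\bigr\}.$$

\begin{keylemma}\label{key}
For each $\theta>0$ there is an integer $m=m(n,C_0,\theta)\ge1$ such that the following holds with $M=2^m$. Suppose that
\begin{itemize}
\item[(i)] $\beta(Q)\le1/M$, $|\nabla a_Q|\le1$ and $|h_{a_Q}(z_Q)|\le\ell(Q)$;
\item[(ii)] $\mu(X_Q\cap\pi^{-1}I)\ge\theta\,\ell(I)^n$ for each $I$ in the partition of $\pi(MQ)$ into cubes of side $\ell(Q)/M$.
\end{itemize}
Then every child $Q'$ of $Q$ satisfies
\begin{equation}\label{eqdecay}
\beta(Q')^2\le\tfrac34\,\beta(Q)^2+M\,\gamma_M(Q)^2.
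\end{equation}
\end{keylemma}

The proof, given in Section \ref{secproofkey}, is independent of the next three sections.

\section{The stopping cubes and the graph $\Gamma$}\label{secstop}

Let $\mu$ be as in the Main Lemma. Put $\theta=\lambda/2$ and $\alpha=1/(10\sqrt n)$, take $M=2^m$ from the Key Lemma, and write $\gamma=\gamma_M$. In Sections \ref{secstop}--\ref{secbj} and \ref{secend}, implicit constants may also depend on $\theta$ and $M$. Let $0<\eta\le1/M$ be small in terms of these constants, and assume that $\ve_0\le\eta^2$.

Starting with $Q_0$ and taking children repeatedly, we obtain one cube over each dyadic subcube of $\pi Q_0$. For such a cube $Q$, let $J(Q)$ be the sum of $\beta(P)^2$ over $P=Q$ and all the ancestors $P$ of $Q$. We call $Q$ \emph{bad} if
$$\mu(Q)<\theta\,\ell(Q)^n,\qquad\text{or}\qquad|\nabla a_Q|>\alpha,\qquad\text{or}\qquad J(Q)>\eta^2.$$
Among the cubes with no bad proper ancestor, the bad ones form the family $\Stop$ and the others form the tree $\TT$. We write $\Stop=\LD\cup\BS\cup\BJ$ (low density, big slope, big $J$) according to the three conditions. Let $\TT_k$ be the family of cubes of side $2^{-k}$ in $\TT$, and let $E_k$ be their union.

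The stopping cubes have disjoint bases. The cubes of $\TT$ over a given point of $\pi Q_0$ form a chain, along which $J\le\eta^2$. Integrating over $\pi Q_0$, we get
\begin{equation}\label{eqsums}
\sum_{S\in\Stop}\ell(S)^n\le1,\qquad\sum_{Q\in\TT}\beta(Q)^2\,\ell(Q)^n\le\eta^2.
\end{equation}

We may assume that $\mu(Q_0)\ge\theta$, since otherwise the Main Lemma is trivial. By its hypothesis (a), $\beta(Q_0)\le\|x_{n+1}\|_{Q_0}\le\eta$. Lemma \ref{lemplanes}, applied with $a=0$ and with $a=a_Q$, gives
\begin{equation}\label{eqplanes}
[a_{Q_0}]_{Q_0}\lesssim\eta,\qquad\text{and}\qquad[a_P-a_Q]_Q\lesssim\beta(Q)\le\eta\quad\text{if $P$ is close to $Q\in\TT$.}
\end{equation}
In particular, $Q_0\in\TT$.

\begin{lemma}\label{lemchildren}
The children of a cube $Q\in\TT$ are contained in $Q$. They cover $Q$ except for a set of $\mu$-measure at most $C\beta(Q)^2\ell(Q)^n$. Moreover, $|h_{a_Q}(z_Q)|\le\ell(Q)/20$.
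\end{lemma}

\begin{proof}
We use induction on the generation, and begin with the last assertion. For $Q_0$ it follows from \eqref{eqplanes}. Any other $Q\in\TT$ is contained in its parent $Q^*$, hence is close to it, and $h_{a_{Q^*}}(z_Q)=0$. So \eqref{eqplanes} gives $|h_{a_Q}(z_Q)|\le C\eta\,\ell(Q)\le\ell(Q)/20$.

Since $|\nabla a_Q|\le\alpha$, on $\pi Q$ the function $a_Q$ differs from the last coordinate of $z_Q$ by at most $\ell(Q)/10$. Hence the children lie in $Q$. If $x\in Q$ is in no child, then $|h_{a_Q}(x)|\ge\ell(Q)/4-\ell(Q)/40$, and we apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{lemcone}
If $x,y\in E_k$, then $|x_{n+1}-y_{n+1}|\le4|\pi x-\pi y|+2^{1-k}$.
\end{lemma}

\begin{proof}
Call $P,Q\in\TT_j$ adjacent if the closures of their bases meet. We claim that the last coordinates of $z_P$ and $z_Q$ then differ by at most $2^{-j}$. This is clear for $j=0$. For $j\ge1$ the parents $P^*,Q^*$ are adjacent, and so by induction they are close. By \eqref{eqplanes}, the difference in question is
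$$|a_{P^*}(z_P)-a_{Q^*}(z_Q)|\le C\eta\,2^{-j}+\alpha\sqrt n\,2^{-j}\le2^{-j}.$$

Now take the largest $j\le k$ for which the cubes of $\TT_j$ containing $x$ and $y$ are adjacent. By the claim, $|x_{n+1}-y_{n+1}|\le2^{1-j}$. Either $j=k$, or $|\pi x-\pi y|\ge2^{-j-1}$. The lemma follows in both cases.
\end{proof}

By Lemma \ref{lemcone} and Lipschitz extension, $\bigcap_kE_k$ lies on the graph $\Gamma$ of a $4$-Lipschitz function on $\R^n$. Any other point of $Q_0$ belongs to a smallest cube of $\TT$, and then it lies either in a stopping child of that cube or in none of its children. So Lemma \ref{lemchildren}, \eqref{eqsums} and the growth of $\mu$ yield
\begin{equation}\label{eqmass}
\mu(Q_0\setminus\Gamma)\le C\eta^2+\sum_{S\in\Stop}\mu(S)\le C\eta^2+\theta+C\sum_{S\in\BS\cup\BJ}\ell(S)^n.
\end{equation}
It remains to estimate the last sum.

\section{The cubes with big slope}\label{secbs}

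\begin{lemma}\label{lembs}
We have $\sum_{S\in\BS}\ell(S)^n\lesssim\eta^2$.
\end{lemma}

\begin{proof}
We glue the functions $a_Q$ into functions on $\R^n$ with small Dirichlet integral. Write $r_k=2^{-k}$, and fix an even function $\varphi\in C_c^\infty(B(0,1))$ on $\R^n$ with integral $1$. If $\TT_k\ne\varnothing$, let $v_k(p)=a_P(p)$, where $P$ is the first cube of $\TT_k$, in some fixed order, whose base is nearest to $p$. Put $b_k=v_k*r_k^{-n}\varphi(\cdot/r_k)$. This convolution preserves affine functions. In particular $b_0=a_{Q_0}$.

Let $k\ge1$, $Q\in\TT_k$ and $j\in\{k-1,k\}$. If $\dist(p,\pi Q)<3r_k$, then the cube that defines $v_j(p)$ is close to $Q$, by Lemma \ref{lemcone}. So $|v_j(p)-a_Q(p)|\lesssim\beta(Q)\,r_k$ by \eqref{eqplanes}, and therefore
\begin{equation}\label{eqbk}
|\nabla^i(b_j-a_Q)(p)|\lesssim\beta(Q)\,r_k^{1-i}\qquad\text{if $\dist(p,\pi Q)<2r_k$ and $i=0,1,2$.}
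\end{equation}

Let $U_k$ be the open $r_k$-neighborhood of $\pi E_k$. For $k\ge1$, take a smooth function $0\le\psi_k\le1$ which equals $1$ on $U_k$, is supported in the open $2r_k$-neighborhood of $\pi E_k$, and satisfies $|\nabla\psi_k|\lesssim1/r_k$. Note that $\supp\psi_k\subset U_{k-1}$. Define
$$u_k=\psi_k\,(b_k-b_{k-1}),\qquad A_k=u_1+\dots+u_k,\qquad A_0=0,$$
with $u_k=0$ if $\TT_k=\varnothing$. On $U_k$ the sum telescopes to $A_k=b_k-a_{Q_0}$. Hence $\Delta A_{k-1}=\Delta b_{k-1}$ on $\supp u_k$. Integrating by parts and using \eqref{eqbk},
$$\int_{\R^n}\bigl(|\nabla A_k|^2-|\nabla A_{k-1}|^2\bigr)=\int_{\R^n}\bigl(|\nabla u_k|^2-2u_k\,\Delta b_{k-1}\bigr)\le C\sum_{Q\in\TT_k}\beta(Q)^2\,\ell(Q)^n.$$
By \eqref{eqsums}, $\int|\nabla A_j|^2\lesssim\eta^2$ for every $j$.

Now let $S\in\BS$ have its parent in $\TT_k$. By \eqref{eqplanes} and \eqref{eqbk}, $|\nabla A_k-\nabla a_S|\lesssim\eta$ on $\pi S$. For $j>k$ the set $\pi E_j$ is disjoint from $\pi S$, so $u_j$ vanishes on $\pi(\frac12S)$ when $j\ge k+4$. The gradients of $u_{k+1},u_{k+2},u_{k+3}$ are $O(\eta)$ by \eqref{eqbk}. Thus $|\nabla A_j|\ge\alpha/2$ on $\pi(\frac12S)$ for all $j\ge k$. The sets $\pi(\frac12S)$ are disjoint, and the lemma follows on letting $j\to\infty$.
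\end{proof}

\section{The inner cubes and the cubes with big $J$}\label{secbj}

A cube $Q\in\TT_k$ is called \emph{inner}, and we write $Q\in\Inn$, if $\pi(MQ)\subset\pi E_{k+m}$. In this case $M\ell(Q)\le1$, so $MQ\subset3Q_0$.

The Key Lemma applies to every inner cube $Q$. Indeed, (i) holds by the definition of $\TT$ and Lemma \ref{lemchildren}. Each $I$ in (ii) is the base of a cube $P\in\TT_{k+m}$. This cube has mass at least $\theta\,\ell(I)^n$, and $P\subset E_k\subset X_Q$ by Lemma \ref{lemcone}. We now show that the other cubes are few, and that the errors in \eqref{eqdecay} have a small sum.

\begin{lemma}\label{lempack}
We have $\sum_{Q\in\TT\setminus\Inn}\ell(Q)^n\lesssim1$.
\end{lemma}

\begin{proof}
Let $Q\in\TT\setminus\Inn$. Then $\pi(MQ)$ meets either the complement of $\pi Q_0$ or the base of a stopping cube of side at least $\ell(Q)/M$. On the other hand, $\pi Q$ is contained in $\pi Q_0$, and is not contained in the base of any stopping cube. So $\pi(MQ)$ meets $\partial(\pi S)$ for some $S\in\Stop\cup\{Q_0\}$ with $\ell(Q)\le M\ell(S)$. For fixed $S$ and $k$, the bases of such cubes $Q\in\TT_k$ lie within $C2^{-k}$ of $\partial(\pi S)$, so their total volume is at most $C2^{-k}\ell(S)^{n-1}$. The sum over all $k$ with $2^{-k}\le M\ell(S)$ is at most $C\ell(S)^n$. Now use \eqref{eqsums}.
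\end{proof}

\begin{lemma}\label{lembessel}
We have $\sum_{Q\in\Inn}\gamma(Q)^2\,\ell(Q)^n\lesssim\ve_0$.
\end{lemma}

\begin{proof}
Let $Q\in\Inn$. Since $\mu(MQ)\ge\theta\,\ell(Q)^n$, every Lipschitz function $u$ satisfies
\begin{equation}\label{eqpoincare}
\begin{split}
\int_{MQ}|u-m_{\mu,MQ}(u)|^2\,d\mu&=\frac1{2\mu(MQ)}\iint_{MQ\times MQ}|u(x)-u(y)|^2\,d\mu\,d\mu\\
&\lesssim\ell(Q)\iint_{MQ\times MQ}|u(x)-u(y)|^2\,q(x-y)\,d\mu\,d\mu.
\end{split}
\end{equation}
For each $Q$ in a finite subfamily of $\Inn$, choose a test function $g_Q$ supported in $MQ$ with $\ell(Q)\,\EE(g_Q)\le1$. By \eqref{eqpoincare}, $\|g_Q\|_{L^2(\mu)}\lesssim1$. Fix $1\le i\le n+1$, and let $t_Q$ be the $i$-th component of $\langle\RR\mu,g_Q\rangle$. By the definition of $\gamma$, it suffices to show that $\sum t_Q^2\lesssim\ve_0$.

Put $G_k=\sum t_Q\,g_Q$ and $s_k=(\sum t_Q^2)^{1/2}$, where both sums run over the chosen cubes in $\TT_k$. The cubes $MQ$, $Q\in\TT_k$, have bounded overlap, so $\EE(G_k)\lesssim2^ks_k^2$. Since each $g_Q$ has mean zero, \eqref{eqpoincare} and the bounded overlap also give
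$$\Bigl|\int u\,G_k\,d\mu\Bigr|\lesssim\sum|t_Q|\,\|u-m_{\mu,MQ}(u)\|_{L^2(\mu|_{MQ})}\lesssim s_k\bigl(2^{-k}\EE(u)\bigr)^{1/2}.$$
Taking $u=G_j$ with $j\le k$, we get $|\int G_jG_k\,d\mu|\lesssim2^{(j-k)/2}s_js_k$. So $G=\sum_kG_k$ satisfies $\int G^2\,d\mu\lesssim\sum t_Q^2$. As $G$ is a test function supported in $3Q_0$, hypothesis (b) of the Main Lemma gives
\[\sum t_Q^2\le|\langle\RR\mu,G\rangle|\lesssim\ve_0^{1/2}\Bigl(\sum t_Q^2\Bigr)^{1/2}.\qedhere\]
\end{proof}

\begin{lemma}\label{lembj}
There is $C_2=C_2(n)$ such that, for every integer $N\ge1$,
$$\sum_{S\in\BJ}\ell(S)^n\lesssim\frac1N+\frac{C_2^N\,\ve_0}{\eta^2}.$$
\end{lemma}

\begin{proof}
A child $Q'$ of a cube $Q\in\TT$ is close to $Q$, so $\beta(Q')^2\le\frac34C_2\,\beta(Q)^2$ for some $C_2\ge1$. If $Q$ is inner, we have \eqref{eqdecay} instead. Suppose that $S\in\BJ$ has at most $N$ ancestors in $\TT\setminus\Inn$. We iterate the two inequalities from $Q_0$ down to $S$ and sum the geometric series of ratio $\frac34$. As $\beta(Q_0)^2\le\ve_0$, this gives
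$$\eta^2<J(S)\le4C_2^N\Bigl(\ve_0+M\sum_{Q\in\Inn}\gamma(Q)^2\,\chi_{\pi Q}(p)\Bigr)\qquad\text{for all $p\in\pi S$.}$$
By Lemma \ref{lembessel} and Chebyshev's inequality on $\pi Q_0$, the bases of these cubes $S$ have total volume at most $C\,C_2^N\ve_0/\eta^2$. On the bases of the remaining cubes of $\BJ$ we have $\sum_{Q\in\TT\setminus\Inn}\chi_{\pi Q}>N$. By Lemma \ref{lempack}, their total volume is at most $C/N$.
\end{proof}

\section{Proof of the Key Lemma by compactness}\label{secproofkey}

\subsection{The limit measure}

Suppose that the Key Lemma fails for some $\theta$. Then for each $j\ge1$ there is a counterexample $\mu_j$ with $M=2^j$, and after rescaling the cube is $Q_0$. Denote the corresponding objects by $a_j,\beta_j,\gamma_j,\EE_j$. Put $w(x)=(1+|x|)^{-n-3}$, $\|u\|_j^2=\int u^2w\,d\mu_j$ and $B_R=B(0,R)$. Let $w_j'$ be the weight of a child for which \eqref{eqdecay} fails. By (i), the centers of these children are bounded, so
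\begin{equation}\label{eqweights}
w_j'\lesssim w,\qquad\text{and}\qquad w_j'(x)/w(x)\to\tfrac12\quad\text{as $|x|\to\infty$, uniformly in $j$.}
\end{equation}
Thus
\begin{equation}\label{eqfail}
\tfrac34\beta_j^2+2^j\gamma_j^2<\min_a\int h_a^2\,w_j'\,d\mu_j\lesssim\beta_j^2.
\end{equation}
It follows that $\beta_j>0$ and $\gamma_j/\beta_j\to0$. Also, $\beta_j\to0$ by (i).

Let $f_j=h_{a_j}/\beta_j$, so that $\|f_j\|_j=1$. Passing to a subsequence, we may assume that $a_j\to a$, and that $\mu_j\to\sigma$ and $f_j\mu_j\to f\sigma$ weakly (that is, against $C_c$ functions), with $f\in L^2(w\sigma)$. The last limit has this form because $|\int\psi f_j\,d\mu_j|^2\le\int\psi^2w^{-1}d\mu_j$ for $\psi\in C_c$.

Since $\beta_j\to0$, we have $\int h_a^2\,w\,d\sigma=0$, so $\sigma$ is supported on the graph $L$ of $a$. It inherits the growth condition, and hence $\sigma=\rho\,\HH^n|_L$ with $\rho\in L^\infty$. If $I\subset\R^n$ is a closed cube, then $X_{Q_0}\cap\pi^{-1}I$ is compact, and (ii) gives
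$$\sigma(\pi^{-1}I)\ge\limsup_j\mu_j(X_{Q_0}\cap\pi^{-1}I)\ge\theta\,\ell(I)^n.$$
Therefore $\rho\gtrsim\theta$ a.e.\ on $L$.

\subsection{An energy estimate}

Call a sequence $(u_j)$ of affine functions on $\R^{n+1}$ \emph{admissible} if $\sup_j\|u_j\|_j<\infty$ and $\gamma_j|\nabla u_j|\to0$. These sequences form a vector space. It contains $(f_j)$ and, by \eqref{eqgrowth}, every sequence with bounded coefficients. If $(u_j)$ is admissible and $g_j$ are test functions for $\mu_j$ supported in a fixed ball, then by \eqref{eqaffine} and the definition of $\gamma_j$,
\begin{equation}\label{eqalmost}
|\EE_j(u_j,g_j)|\le o(1)\,\EE_j(g_j)^{1/2}\qquad\text{as $j\to\infty$.}
\end{equation}
In the rest of this section, constants may depend on the sequences, balls and cutoff functions under consideration, but not on $j$ or on the parameter $s$ introduced next.

For $0<s<1$, split the kernel as $q=q^{\near}+q_s+q^{\far}$, where
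$$q^{\near}=(q-s^{-n-1})_+,\qquad q^{\far}=\min(q,s^{n+1}).$$
The middle part $q_s$ is radial, Lipschitz and compactly supported. We split $\EE_j=\EE_j^{\near}+\EE_j^s+\EE_j^{\far}$ accordingly. By \eqref{eqgrowth},
\begin{equation}\label{eqpieces}
\int|x-y|^2\,q^{\near}(x-y)\,d\mu_j(y)+\int q^{\far}(x-y)\,d\mu_j(y)\lesssim s.
\end{equation}
If $u$ is affine, $g$ is a test function for $\mu_j$ supported in $B_R$, $R\ge1$, and $s<1/(4R)$, then
\begin{equation}\label{eqtail}
|\EE_j^{\far}(u,g)|=\Bigl|\iint g(x)\,(u(x)-u(y))\,q^{\far}(x-y)\,d\mu_j\,d\mu_j\Bigr|\lesssim_R s^{1/2}\,\|u\|_j\,\|g\|_{L^2(\mu_j)}.
\end{equation}
Indeed, the term with $u(x)$ is controlled by \eqref{eqpieces}. In the term with $u(y)$, we may replace the kernel by $q^{\far}(x-y)-q^{\far}(y)$, because $g$ has mean zero. For $x\in B_R$, this difference vanishes if $|y|<1/(2s)$ and is $O(R|y|^{-n-2})$ otherwise. Finally, $\int_{|y|\ge1/(2s)}|u(y)|\,|y|^{-n-2}d\mu_j\lesssim s^{1/2}\|u\|_j$ by Cauchy--Schwarz and \eqref{eqgrowth}.

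The next lemma is a Caccioppoli inequality. It gives both an energy bound and strong convergence.

\begin{lemma}\label{lemenergy}
Let $(u_j)$ be admissible and $R\ge1$. Then:
\begin{itemize}
\item[(a)] $\sup_j\iint_{B_R\times B_R}|u_j(x)-u_j(y)|^2\,q(x-y)\,d\mu_j\,d\mu_j<\infty$.
\item[(b)] If $u_j\mu_j\to0$ weakly, then $\int_{B_R}u_j^2\,d\mu_j\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty$ with $0\le\phi\le1$, $\phi=1$ on $B_R$, and $\int\phi^2d\sigma>0$. For large $j$ the numbers $\int u_j\phi^2d\mu_j/\int\phi^2d\mu_j$ are bounded, and in case (b) they tend to $0$. Subtracting them from $u_j$, we may assume that $g_j=u_j\phi^2$ is a test function for $\mu_j$. For any function $u$,
$$\bigl((u\phi)(x)-(u\phi)(y)\bigr)^2=\bigl(u(x)-u(y)\bigr)\bigl((u\phi^2)(x)-(u\phi^2)(y)\bigr)+u(x)u(y)\bigl(\phi(x)-\phi(y)\bigr)^2.$$
We take $u=u_j$ and integrate against $\frac12(q^{\near}+q_s)(x-y)\,d\mu_j\,d\mu_j$, with $s$ small. By \eqref{eqpieces} and $2|u(x)u(y)|\le u(x)^2+u(y)^2$, the last term contributes $O(s)$ against $q^{\near}$. Also, $\EE_j^{\far}(u_j\phi)=O(s)$ by \eqref{eqpieces}, and $\EE_j^{\far}(u_j,g_j)=O(s^{1/2})$ by \eqref{eqtail}. Hence
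\begin{gather*}
\EE_j(u_j\phi)=\EE_j(u_j,g_j)+T_j+O(s^{1/2}),\\
\text{where}\quad T_j=\frac12\iint u_j(x)\,u_j(y)\,(\phi(x)-\phi(y))^2\,q_s(x-y)\,d\mu_j\,d\mu_j.
\end{gather*}
Since $g_j=\phi\cdot u_j\phi$ and $\int(\phi(x)-\phi(y))^2q(x-y)\,d\mu_j(x)\lesssim1$ for all $y$, we have $\EE_j(g_j)\le2\EE_j(u_j\phi)+C$. So \eqref{eqalmost} gives $|\EE_j(u_j,g_j)|\le o(1)(\EE_j(u_j\phi)+1)$. Each $\EE_j(u_j\phi)$ is finite, so we may absorb this term and obtain
$$\limsup_j\EE_j(u_j\phi)\le\limsup_j|T_j|+Cs^{1/2}.$$

For fixed $s$, $T_j$ is the integral of a fixed $C_c$ function against $u_j\mu_j\otimes u_j\mu_j$, and the measures $u_j\mu_j$ have uniformly bounded variation on compact sets. So $T_j$ is bounded, which proves (a). In case (b), $T_j\to0$ for each $s$, and hence $\EE_j(u_j\phi)\to0$. Take an open ball $D$ centered on $L$ and disjoint from $\supp\phi$. Then $\liminf_j\mu_j(D)>0$ and $\mu_j(D)\int(u_j\phi)^2d\mu_j\lesssim\EE_j(u_j\phi)$, which proves (b).
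\end{proof}

\subsection{The limit equation}

\begin{lemma}\label{lemlimit}
Let $(u_j)$ be admissible, with $u_j\mu_j\to u\sigma$ weakly. If $g\in C_c^\infty$ and $\int g\,d\sigma=0$, then
$$\lim_{s\to0}\iint u(x)\,(g(x)-g(y))\,q_s(x-y)\,d\sigma(x)\,d\sigma(y)=0.$$
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty$ with $\int\phi\,d\sigma=1$. There are $t_j\to0$ such that $g_j=g-t_j\phi$ is a test function for $\mu_j$ when $j$ is large. The $g_j$ are uniformly Lipschitz and supported in a fixed ball $B_R$. So $\EE_j(g_j)\lesssim1$, and $\EE_j(u_j,g_j)\to0$ by \eqref{eqalmost}. Only points of $B_{R+1}$ contribute to $\EE_j^{\near}(u_j,g_j)$, which is $O(s^{1/2})$ by Cauchy--Schwarz, Lemma \ref{lemenergy}(a) and \eqref{eqpieces}. The far part is $O(s^{1/2})$ by \eqref{eqtail}. Therefore $\limsup_j|\EE_j^s(u_j,g_j)|\lesssim s^{1/2}$. By symmetry,
$$\EE_j^s(u_j,g_j)=\iint u_j(x)\,(g_j(x)-g_j(y))\,q_s(x-y)\,d\mu_j\,d\mu_j,$$
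and as $j\to\infty$ this tends to the integral in the statement.
\end{proof}

\begin{lemma}\label{lemliouville}
The density $\rho$ is constant, and $f$ is affine on $L$.
\end{lemma}

\begin{proof}
Identify $L$ isometrically with $\R^n$. Let $\mathcal S_0$ be the space of functions whose Fourier transform belongs to $C_c^\infty(\R^n\setminus\{0\})$. A tempered distribution that annihilates $\mathcal S_0$ has Fourier transform supported at the origin, and so is a polynomial.

First apply Lemma \ref{lemlimit} to the constant sequences given by the coordinates of $L$, extended affinely to $\R^{n+1}$. With $K_s(x)=x\,q_s(x)$, it says that
$$\lim_{s\to0}\int g\,\rho\,(K_s*\rho)\,dx=0\qquad\text{whenever $g\in C_c^\infty(\R^n)$ and $\textstyle\int g\rho\,dx=0$.}$$
The kernel $K_s$ is an average of annular truncations of $x/|x|^{n+1}$, the kernel of the classical Riesz transform $R=(R_1,\dots,R_n)$ of $\R^n$. By the classical theory \cite[Chapters I and IV]{St}, $K_s*\rho$ converges in $L^2_{\rm loc}$, modulo constants, to the BMO function $R\rho$. So $\int g\rho\,R\rho\,dx=0$ for all $g$ as above, which means that $\rho\,R\rho=c\rho$ for a constant vector $c$. Since $\rho>0$ a.e., $R\rho$ is constant. Thus $\int\rho\,R_i\psi=-\int\psi\,R_i\rho=0$ for $\psi\in\mathcal S_0$. Each $R_i$ preserves $\mathcal S_0$, and $\sum_iR_i^2$ is a nonzero multiple of the identity. Hence $\rho$ annihilates $\mathcal S_0$. Being bounded, it is constant.

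Next apply Lemma \ref{lemlimit} to $(f_j)$. With $\Lambda_sg(x)=\int(g(x)-g(y))\,q_s(x-y)\,dy$, it now says that $\int f\,\Lambda_sg\,dx\to0$ for all $g\in C_c^\infty(\R^n)$ with integral zero. For any Schwartz function $g$ with integral zero, $\Lambda_sg\to c_n(-\Delta)^{1/2}g$ pointwise, with $c_n>0$, and
\begin{equation}\label{eqlambda}
|\Lambda_sg(x)|\le\|g\|_*\,(1+|x|)^{-n-2}
\end{equation}
for a Schwartz seminorm $\|\cdot\|_*$ independent of $s$. To see \eqref{eqlambda}, note that the integral over $|x-y|<(1+|x|)/2$ is bounded and decays rapidly in $x$, by Taylor's formula and the evenness of $q_s$. On the complementary region the same is true of the term with $g(x)$, and the term with $g(y)$ is bounded. For $|x|>2$, since $\int g=0$, we may replace the kernel in this last term by $q_s(x-y)-q_s(x)=O(|y|\,|x|^{-n-2})$, at the cost of a rapidly decaying error. This gives \eqref{eqlambda}.

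Since $f\in L^2(w\sigma)$, Cauchy--Schwarz gives $\int|f|\,(1+|x|)^{-n-2}dx<\infty$. By \eqref{eqlambda} and dominated convergence, $\int f\,(-\Delta)^{1/2}g\,dx=0$ for $g\in C_c^\infty$ with integral zero. By \eqref{eqlambda} and density, this extends to all Schwartz functions with integral zero. As $(-\Delta)^{1/2}$ maps $\mathcal S_0$ onto itself, $f$ is a polynomial. The integrability of $|f|\,(1+|x|)^{-n-2}$ forces its degree to be at most $1$.
\end{proof}

\subsection{The contradiction}

By Lemma \ref{lemliouville}, there is an affine $b:\R^n\to\R$ such that $f(x)=b(\pi x)$ on $L$. The sequence
$$u_j=f_j-b=\beta_j^{-1}\,h_{a_j+\beta_jb}$$
is admissible, and $u_j\mu_j\to0$ weakly. By Lemma \ref{lemenergy}(b), $\int_{B_R}u_j^2\,w_j'\,d\mu_j\to0$ for every $R\ge1$. On the other hand, $\|f_j\|_j=1$ and \eqref{eqgrowth} give $\int_{B_R^c}u_j^2\,w\,d\mu_j\le(1+CR^{-1/2})^2$, with $C$ independent of $R$ and $j$. Letting $R\to\infty$ and using \eqref{eqweights}, we obtain
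$$\limsup_j\int u_j^2\,w_j'\,d\mu_j\le\frac12.$$
But by \eqref{eqfail} each of these integrals exceeds $\frac34$. This proves the Key Lemma. \qed

\section{Proof of the Main Lemma}\label{secend}

By \eqref{eqmass} and Lemmas \ref{lembs} and \ref{lembj}, the graph $\Gamma$ of Section \ref{secstop} satisfies
$$\mu(Q_0\setminus\Gamma)\le\frac\lambda2+C\Bigl(\eta^2+\frac1N+\frac{C_2^N\,\ve_0}{\eta^2}\Bigr),$$
where $C$ depends only on $n$, $C_0$ and $\lambda$. Choose $\eta$ small, then $N$ large, and finally $\ve_0\le\eta^2$ small, so that the right-hand side is at most $\lambda$. This proves the Main Lemma, and with it Theorem \ref{teo}. \qed

\end{document}
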